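# Swallow tails and coexistence in the back-reacted holographic s+p model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the holographic s+p superconductor led Nie, Cai, Gao, Li and Zeng to two conjectures: every first order transition has a swallow tail, and a crossing of the s-wave and p-wave free energies forces an s+p solution. We study both analytically, for every back-reaction strength $b>0$, scalar dimension $\Delta>3/2$ and temperature $T>0$. We prove that a nodeless black brane minimizes the free energy, and that whenever exactly two phases share the minimum there is a third solution of higher free energy. If the normal phase is unstable and no further single-condensate branch is stable against the missing order, a crossing forces an s+p solution at the crossing temperature. We also show that s+p solutions exist, for suitable $b$ and $T$, for every $2\le\Delta<(3+\sqrt7)/2$, and never for $\Delta\ge3$. In the version with a complex vector field, the free energy is bounded below exactly when $m_p^2\ge0$.

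## 1 Introduction

In the AdS/CFT correspondence [1], a superconducting phase is described by a black brane with charged hair. Scalar hair gives an s-wave order [2] and vector hair gives a p-wave order [3]. When two orders couple to the same gauge field, they may exclude each other or coexist. This was studied for two scalars in Refs. [4,5]. Ref. [6] treated a scalar and a vector in the probe limit, and found coexistence numerically for $1.8745<\Delta<2$.

Nie, Cai, Gao, Li and Zeng [7] included the back-reaction and computed the phase diagram at eight values of its strength. They found an s+p solution near every crossing of the s-wave and p-wave free energies. They explained this by assuming that a first order transition always comes with a swallow tail, and they asked for a criterion that predicts coexistence from the free energy. Later studies of competing orders [8,9] are also numerical, and Ref. [8] uses the crossing rule as an empirical guide. A landscape picture of holographic transitions was discussed in Ref. [10].

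The closest rigorous results concern a single order. Zheng [11] constructed back-reacted hairy black holes that bifurcate from the Reissner–Nordström (RN) solution. Yu [12] proved that a nodeless scalar condensate minimizes the free energy in the probe limit.

In this paper we treat both orders, at arbitrary amplitude and with the full anisotropic back-reaction. We prove the existence of the third branch assumed in Ref. [7] and derive a precise crossing rule from it. The strategy is borrowed from the theory of competing species, where one sums the indices of the equilibria that cannot be invaded [13]. Index sums have also been applied to explicitly known black hole families [14]. No numerical input is used in the proofs.

Section 2 introduces the model, and section 3 constructs and minimizes the free energy. Section 4 proves the swallow tail and crossing theorems. Section 5 bounds the coexistence region, section 6 treats the complex vector model, and section 7 concludes.

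## 2 The holographic s+p model

With unit AdS radius, the action of Ref. [7] is
$$
S=\frac1{2\kappa_g^2}\int d^4x\sqrt{-g}\Big[R+6-2b^2\Big(\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+D_\mu\Psi^aD^\mu\Psi^a+m^2\Psi^a\Psi^a\Big)\Big].
$$
Here $\Psi^a$ is an SU(2) triplet, and $m^2=\Delta(\Delta-3)$ with $\Delta>3/2$. We use the same ansatz as Ref. [7], with rescaled matter fields:
$$
ds^2=-N\sigma^2dt^2+\frac{dr^2}N+\frac{r^2}{f^2}dx^2+r^2f^2dy^2,\qquad
\Psi^3=\frac\psi b,\quad A^3_x=qw,\quad A^1_t=\phi,
$$
where $q=\sqrt2/b$. Define
$$
f=e^\chi,\qquad E=r^3-rN,\qquad D=N\sigma,\qquad B=rD,\qquad Q=\frac{r^2\phi'}{q\sigma},\qquad \Pi=r^2D\chi',
$$
$$
W=r^2\psi^2+f^2w^2,\qquad U=3r^2-m^2r^2\psi^2-\frac{Q^2}{r^2},\qquad
K=r^2\chi'^2+r^2\psi'^2+f^2w'^2+\frac{Q'^2}{q^2W}.
$$
The equations of motion become
$$
E'=NK+m^2r^2\psi^2+\frac{Q^2}{r^2},\qquad \sigma'=\frac{\sigma K}r, \tag{1}
$$
$$
\phi'=\frac{q\sigma Q}{r^2},\qquad Q'=\frac{qW\phi}D,\qquad \Pi'=f^2\Big(Dw'^2-\frac{\phi^2w^2}D\Big), \tag{2}
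$$
$$
(r^2D\psi')'=r^2\Big(m^2\sigma-\frac{\phi^2}D\Big)\psi,\qquad (f^2Dw')'=-\frac{f^2\phi^2}Dw. \tag{3}
$$
Equation (1) implies $B'=\sigma U$.

Put $\kappa=2\pi T$, and let the subscripts $h$ and $\infty$ denote horizon and boundary values. A *solution* at temperature $T>0$ and chemical potential $\mu\ge0$ is smooth on $[r_h,\infty)$, has $N>0$ for $r>r_h$, and satisfies
$$
N_h=\phi_h=0,\quad \sigma_hU_h=2\kappa r_h,\quad (\chi,\psi,w,\sigma,\phi)_\infty=(0,0,0,1,\mu),\quad \int r^2K<\infty. \tag{4}
$$
Unmarked integrals are over $r\in[r_h,\infty)$. The last condition removes the scalar source. By scale invariance, raising $\mu$ at fixed $T$ is equivalent to cooling at fixed $\mu$.

The names s-wave, p-wave and s+p always refer to nodeless solutions, with signs chosen so that $\psi,w\ge0$. By uniqueness for (3), each of these fields is then either zero or positive on $[r_h,\infty)$. The only solution with $\psi=w=0$ is the RN brane, which is the normal phase.

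The quadratic forms associated with (3) are
$$
I_s[\eta]=\int r^2\Big(D\eta'^2+m^2\sigma\eta^2-\frac{\phi^2\eta^2}D\Big),\qquad
I_p[\eta]=\int f^2\Big(D\eta'^2-\frac{\phi^2\eta^2}D\Big).
$$
Test functions are Lipschitz with bounded support, and need not vanish at $r_h$. Normalizable modes are included by density.

**Definition.** A nodeless solution is *saturated* if $I_s\ge0$ and $I_p\ge0$.

The form of a condensed field is automatically nonnegative (Lemma 3 below). Thus every s+p solution is saturated. Any other nodeless solution is saturated exactly when its missing orders have no negative mode.

## 3 Free energy

We go off shell by solving only the constraints, as in the reduced action method [15] and the mass formulas of Ref. [16].

A *configuration* consists of $r_h>0$ and locally absolutely continuous functions $\chi,\psi,w,Q$ on $[r_h,\infty)$, with $\chi,\psi,w\to0$ and $\int r^2K<\infty$. Where $W=0$ we require $Q'=0$ almost everywhere and set $Q'^2/W=0$. By the Cauchy–Schwarz inequality, $r^3\chi^2$, $r^3\psi^2$ and $rw^2$ tend to zero, and $Q$ has a limit.

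For a configuration, define $E$ and $\sigma$ by (1), with $E(r_h)=r_h^3$ and $\sigma_\infty=1$. No sign is imposed on $N$. Then
$$
E_\infty=\lim_{r\to\infty}(\sigma r^3-B)=\sigma_hr_h^3+\int\sigma\Big(r^2K+m^2r^2\psi^2+\frac{Q^2}{r^2}\Big). \tag{5}
$$
The off-shell free energy is
$$
F=E_\infty-\kappa r_h^2-\frac{2\mu}qQ_\infty. \tag{6}
$$
For two configurations with the same $r_h$, integrating $(\sigma(\tilde E-E))'$ gives the exact formula
$$
\tilde E_\infty-E_\infty=\int\sigma\big[\tilde N(\tilde K-K)-\tilde U+U\big]. \tag{7}
$$

**Lemma 1.** (a) Every configuration has $E_\infty>0$ and $r_h^2+|Q_\infty|\le CE_\infty^{2/3}$, with $C=C(b,\Delta)$.

(b) Fix $T>0$, and consider configurations with bounded $E_\infty$ and with $\sigma_hU_h\ge2\kappa r_h$. Then $r_h$ and $\sigma_h$ are bounded away from zero, and $\int r^2K$, $\chi$, $\psi$, $w$, $Q$, $E$ are uniformly bounded.

*Proof.* Expanding $\int\sigma r^2(r\psi'+\frac32\psi)^2\ge0$ and using $\sigma'\ge0$ gives the Hardy inequality
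$$
\int\sigma r^4\psi'^2\ge\frac94\int\sigma r^2\psi^2+\frac32\sigma_hr_h^3\psi_h^2 .
$$
With $\nu=\frac49\max(-m^2,0)<1$, equation (5) therefore implies
$$
E_\infty\ge\sigma_hr_h^3\Big(1+\frac32\nu\psi_h^2\Big)+\int\sigma\Big((1-\nu)r^2K+\frac{Q^2}{r^2}\Big). \tag{8}
$$
Set $R^3=2E_\infty/(1-\nu)$. Since $\sigma r^2K=r^3\sigma'$, we get $\sigma_hr_h^3+\int r^3\sigma'\le R^3/2$. Hence $r_h<R$ and $\sigma(R)\ge\frac12$, and so
$$
\int_R^\infty r^2K\le R^3,\qquad\int_R^\infty\frac{Q^2}{r^2}\le R^3 .
$$
For $r\ge R$, the first bound gives $\chi^2,\psi^2\le R^3/(3r^3)$, and then $W\le CR^3/r$. The second gives a point $r\ge R$ at which $|Q|\le R^2$. Finally,
$$
\int_R^\infty|Q'|\le q\Big(\int_R^\infty r^2K\Big)^{1/2}\Big(\int_R^\infty\frac W{r^2}\Big)^{1/2}\le CR^2 .
$$
This proves (a).

For (b), note that $\int r\psi'^2\le\ln(1/\sigma_h)$. Hence $\psi_h^2\le\frac23+2\ln(1/\sigma_h)\ln(R/r_h)$, and
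$$
2\kappa\le\sigma_hr_h(3+|m^2|\psi_h^2)\le C\sqrt{\sigma_hr_hR}.
$$
Since $\sigma_h\le1$ and $r_h<R$, both $\sigma_h$ and $r_h$ are bounded below. Now (8) bounds $\int r^2K$. The remaining bounds follow from the Cauchy–Schwarz inequality and (1). ∎

We next record the asymptotics of solutions. The functions $y_s=-r\psi'/\psi$ and $y_p=-rw'/w$ obey
$$
ry_s'=y_s^2-\frac UNy_s-\frac{m^2r^2}N+\frac{r^2\phi^2}{D^2},\qquad
ry_p'=y_p^2-\Big(\frac UN-2+2r\chi'\Big)y_p+\frac{r^2\phi^2}{D^2}. \tag{9}
$$
Because $|\Pi'|\le DK$, the momentum $\Pi$ is bounded. The coefficients in (9) thus differ from their pure AdS values by $O(r^{-2})$. The decay of $r^3\psi^2$ and $rw^2$ selects the normalizable solutions of (3), for which
$$
y_s=\Delta+O(r^{-2}),\qquad y_p=1+O(r^{-2}). \tag{10}
$$
These estimates are uniform under the bounds of Lemma 1(b) when $\mu$ is bounded.

The next lemma is the version for this model of the scaling Noether charge used in Ref. [17].

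**Lemma 2.** Every solution satisfies $\Pi=f^2Dww'$, $Q\phi\ge0$, and
$$
\frac{r^4f^2}\sigma\Big(\frac{N\sigma^2}{r^2f^2}\Big)'=2\kappa r_h^2+\frac4qQ\phi,\qquad
3E_\infty=2\kappa r_h^2+\frac{4\mu}qQ_\infty. \tag{11}
$$

*Proof.* By (2) and (3), $\Pi-f^2Dww'$ is constant and $Q\phi$ is nondecreasing. Both vanish at $r_h$.

The left side of the first identity in (11) equals $J=r\sigma U-3B+BK-2\Pi$. Put $Z=\sigma(UK-2m^2r^3\psi\psi'-2QQ'/r)$. The field equations give
$$
(r\sigma U-3B)'=Z+\frac{4\sigma Q^2}{r^2},\qquad (BK)'=-Z+2\Pi'+\frac{4W\phi^2}D .
$$
Hence $J'=\frac4q(Q\phi)'$. By (4), $J_h=2\kappa r_h^2$. By (10), $J_\infty=3E_\infty$. ∎

On a solution, (6) and (11) give $F=-E_\infty/2$. This is the grand potential density $\kappa_g^2\Omega/V_2$ computed in Ref. [7].

**Theorem 1.** For all $b>0$, $\Delta>3/2$, $T>0$ and $\mu\ge0$, the functional $F$ attains its infimum. Every minimizer is, up to the signs of $\psi$ and $w$, a saturated solution.

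We call these minimizers *ground states*.

*Proof. Existence.* Lemma 1(a) gives $F\ge E_\infty-CE_\infty^{2/3}$. So $F$ is bounded below, and $E_\infty$ is bounded along a minimizing sequence.

Moving the horizon out to $r$ and discarding the interior changes $F$ by $B(r)-\kappa(r^2-r_h^2)$. After choosing the best such $r$, we may assume
$$
B(r)\ge\kappa(r^2-r_h^2)\qquad(r\ge r_h). \tag{12}
$$
Every minimizer satisfies (12) for the same reason. In particular $N\ge0$ and $\sigma_hU_h\ge2\kappa r_h$, so Lemma 1(b) applies.

Pass to a subsequence along which $r_h$ converges. The rescaling $(r,w,Q,E)\to(\lambda r,\lambda w,\lambda^2Q,\lambda^3E)$, with $\lambda\to1$, makes $r_h$ constant and changes $F$ by $o(1)$. Along a further subsequence, $(\chi_n,\psi_n,w_n,Q_n)$ converge uniformly to a configuration $(\chi,\psi,w,Q)$, and
$$
v_n=\big(r\chi_n',\ r\psi_n',\ f_nw_n',\ Q_n'/(q\sqrt{W_n})\big)
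$$
converges weakly in $L^2$ to some $v$ with $|v|^2\ge K$. The functions $E_n$ have uniformly bounded variation, so we may also assume that $N_n$ converges pointwise.

Apply (7) with the $n$th configuration as the tilded one, and split the integral at a large radius $L$. On $[r_h,L]$ the lower limit is nonnegative, by weak lower semicontinuity of $\int\sigma|\sqrt{N_n}\,v_n|^2$.

On $[L,\infty)$, the ratio $\sigma N_n/r^2$ is uniformly close to one. Since $m^2>-9/4$, Hardy's inequality gives
$$
\int_L^\infty\sigma\big(N_nK_n+m^2r^2\psi_n^2+Q_n^2/r^2\big)\ge0.
$$
The remaining tail terms vanish as $L\to\infty$, uniformly in $n$. Thus $E_\infty\le\liminf E_{n,\infty}$, and the limit minimizes $F$.

*Field equations.* Take any minimizer. Replacing $\psi,w$ by their absolute values does not change $F$. Define $\phi=\mu-q\int_r^\infty\sigma Q/r^2$. We compute variations from (7), where replacing $\tilde N$ by $N$ causes an error quadratic in the change of $(K,U)$.

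The variation $Q\to Q+\epsilon$ gives $\phi_h=0$. By (12), $\phi/D$ is then bounded near the horizon. The variation $Q'\to Q'+\epsilon W\eta$ gives $Q'=qW\phi/D$.

Next take $\tilde\psi=\psi+\epsilon\eta$, together with $\tilde Q'=q\tilde W\phi/D$ and $\tilde Q_h=Q_h$. An integration by parts gives
$$
\tilde F-F=I_s[\tilde\psi]-I_s[\psi]+O(\epsilon^2).
$$
Thus $\psi$ solves (3), with $r^2D\psi'=0$ at $r_h$. If $\psi\equiv0$, the error is $O(\epsilon^4)$, and so $I_s\ge0$. The same argument applies to $w$. Varying $\chi$ at fixed $Q$ gives the equation for $\Pi$, with $\Pi_h=0$.

Extending the fields inward as constants allows $r_h$ to vary in both directions. This gives $\sigma_hU_h=2\kappa r_h$.

Finally, near the horizon each of $\chi',\psi',w',Q'$ has the form $g/B$, where $g$ vanishes at $r_h$ and is, up to a regular factor, an integral of the fields. Since $B'(r_h)>0$, induction on the number of derivatives shows that all fields are smooth. ∎

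The minimum free energy is a finite infimum of affine functions of $(T,\mu)$. It is therefore concave, and continuous in $T$. In particular, the model has no zeroth order transition.

## 4 Condensed solutions and phase transitions

We now describe the saturated solutions as the zeros of a map in ten dimensions. Put
$$
s=\psi^2,\qquad p=w^2,\qquad P_s=-r^2D\,\psi'/\psi,\qquad P_p=-f^2D\,w'/w .
$$
Then (3) becomes
$$
s'=-\frac{2sP_s}{r^2D},\quad P_s'=\frac{P_s^2}{r^2D}+r^2\Big(\frac{\phi^2}D-m^2\sigma\Big),\qquad
p'=-\frac{2pP_p}{f^2D},\quad P_p'=\frac{P_p^2}{f^2D}+\frac{f^2\phi^2}D. \tag{13}
$$
In (1) and (2) we substitute
$$
W=r^2s+f^2p,\qquad D^2K=\frac{\Pi^2+sP_s^2}{r^2}+\frac{pP_p^2}{f^2}+W\phi^2,\qquad D\Pi'=p\Big(\frac{P_p^2}{f^2}-f^2\phi^2\Big).
$$
The result is an analytic first order system for
$$
Y=(E,\chi,Q,s,p)\qquad\text{and}\qquad(\sigma,\Pi,\phi,P_s,P_p).
$$
It makes sense for either sign of $s$ and $p$. When $s=0$, the variable $P_s$ decouples and describes a test scalar. The same holds for $p$ and $P_p$.

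Local solutions at the two ends come from a standard contraction argument (cf. Ref. [18]). Consider
$$
x\frac{d\xi}{dx}+\Lambda\xi=x^\delta g(x,\xi),
$$
where $\delta>0$, $\Lambda\ge0$ is diagonal, and $g$ and its $\xi$-derivatives are continuous for $x\ge0$. Solutions with a limit $\xi_0\in\ker\Lambda$ at $x=0$ satisfy
$$
\xi(x)=\xi_0+\int_0^1u^{\Lambda-1}(ux)^\delta g(ux,\xi(ux))\,du .
$$
Each $\xi_0$ gives exactly one such solution. It depends smoothly on $\xi_0$ and on parameters, and $\xi(x)\to\xi_0$ together with its $\xi_0$-derivatives.

*Inner solutions.* Take $x=r/r_h-1$. The unknowns are $\sigma,\chi,Q,s,p$, for which $\Lambda=0$, and $(B,\phi,\Pi,P_s,P_p)/x$ minus their leading values, for which $\Lambda=1$. At fixed $T$ the free data are $(r_h,\chi_h,Q_h,s_h,p_h)$ with $U_h>0$, and $\sigma_h=2\kappa r_h/U_h$.

*Outer solutions.* Take $x=1/r$ and $\delta=\min(1,2\Delta-3)$. The unknowns $E,\sigma,\chi,\Pi,\phi,Q,r^{2\Delta}s,r^2p$ have $\Lambda=0$. By (9), the unknowns $r(y_s-\Delta)$ and $r(y_p-1)$ have $\Lambda=2\Delta-2$ and $\Lambda=2$. After imposing (4), the free data are the limits of $(E,\Pi,Q,r^{2\Delta}s,r^2p)$.

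Choose a matching radius $r_1$, and let $[\,\cdot\,]$ denote the outer value minus the inner value at $r_1$.

**Lemma 3.** On any solution, $I_s\ge0$ if and only if the inner and outer functions $P_s$ both reach $r_1$ without a pole and $[P_s]\ge0$. In that case both extend to all of $(r_h,\infty)$, and $[P_s]=0$ exactly when there is a regular normalizable zero mode. The same statements hold for $I_p$ and $P_p$.

*Proof.* Use the inner $P_s$ below $r_1$ and the outer one above it. Equation (13) gives
$$
I_s[\eta]=\int r^2D\Big(\eta'+\frac{P_s\eta}{r^2D}\Big)^2+[P_s]\,\eta(r_1)^2 . \tag{14}
$$
This proves sufficiency.

Conversely, a pole of $P_s$ is a zero of the regular or the normalizable solution of (3). Cutting that solution off at its zero produces a function with $I_s=0$ and a kink. This is impossible if $I_s\ge0$, because the function would minimize $I_s$ and hence solve (3). So there are no poles. Choosing $\eta$ to make the square in (14) vanish gives the remaining claims. ∎

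Define
$$
\mathcal F=\Big([Y],\ [\sigma],\ -2[\Pi],\ -\tfrac2q[\phi],\ \min(s,[P_s]),\ \min(p,[P_p])\Big)\in\mathbb R^{10},
$$
where $s$ and $p$ are the inner values at $r_1$. The domain is the open set of data for which $r_h<r_1$ and both halves reach $r_1$ with $N,\sigma>0$.

The condition $\min(s,[P_s])=0$ leaves two possibilities. Either $s>0$ and the scalar matches smoothly, or $s=0$ and $I_s\ge0$. The vector condition works the same way. Hence the zeros of $\mathcal F$ are exactly the saturated solutions with $r_h<r_1$.

**Theorem 2.** Fix $b,\Delta,T$ and $\mu_0>0$. The horizon and boundary data of the saturated solutions with $0\le\mu\le\mu_0$ form a compact set. For all sufficiently large $r_1$, the Brouwer degree of $\mathcal F$ is $\pm1$ at each such $\mu$.

*Proof.* The second identity in (11) and Lemma 1(a) give $E_\infty\le CE_\infty^{2/3}$. So $E_\infty$ is bounded and Lemma 1(b) applies. The horizon data are bounded, with $r_h$ and $U_h\ge2\kappa r_h$ bounded below. By (10) the boundary data are bounded too. Integrating the first identity in (11) gives
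$$
N\ge c\,r(r-r_h)
$$
with a uniform $c>0$.

Any sequence of saturated solutions therefore has a subsequence whose data converge and which converges smoothly on compact subsets of the exterior. Near the two ends, the limit is the local solution with the limiting data. It is thus a solution. The inequalities $s,p,I_s,I_p\ge0$ pass to the limit, which proves compactness.

Take $r_1$ larger than all the horizon radii. By Lemma 3 the zeros form a compact subset of the domain of $\mathcal F$. The degree is therefore defined and independent of $\mu$ [19].

At $\mu=0$, equations (4) and (11) give
$$
3E_\infty=\sigma_hr_hU_h\le\sigma_hr_h^3\big(3+\tfrac94\nu\psi_h^2\big).
$$
Comparison with (8) forces $K=Q=0$. The only zero is thus the Schwarzschild brane with $r_h=2\kappa/3$.

On this background $I_p$ is strictly positive. So is $I_s$, because Hardy's inequality in the variable $r^3-r_h^3$ gives $\int r(r^3-r_h^3)\eta'^2\ge\frac94\int r^2\eta^2$. Hence $[P_s],[P_p]>0$, and near this zero the last two components of $\mathcal F$ are simply $s$ and $p$.

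A vector in the kernel of $d\mathcal F$ therefore has $\delta s=\delta p=0$. The linearized equations make $\delta\Pi$, $\delta\sigma$ and $\delta Q$ constant, and the boundary conditions give $\delta\Pi=\delta\chi=\delta\sigma=0$. Since $\delta\phi$ vanishes at both ends, $\delta Q=0$. The temperature condition then gives $\delta r_h=0$, and so $\delta E=0$. The zero is nondegenerate, and the degree is $\pm1$. ∎

### The swallow tail and the crossing rule

The degree counts solutions but does not involve their free energy. The next lemma supplies the link. It needs no nondegeneracy assumption, so it also covers ground states that carry zero modes.

**Lemma 4.** A ground state that is isolated among saturated solutions has local degree $\pm1$, for all $r_1>r_h$ outside a discrete set.

*Proof. Step 1: coordinates.* Consider the Jacobian determinants of $Y(r_1)$ with respect to the inner data and with respect to the outer data. Both are analytic in $r_1\in(r_h,\infty)$.

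As $r_1\to r_h$, the inner Jacobian tends to a triangular matrix with diagonal $(r_hN'(r_h),1,1,1,1)$. As $r_1\to\infty$, the vector $(E,-3r^3\chi,Q,r^{2\Delta}s,r^2p)$ tends to the outer data, together with its derivatives. So neither determinant vanishes identically.

Choose $r_1$ where both are nonzero. Each $Y$ near the ground state value $Y_0$ then determines one inner and one outer solution. Let $G(Y)$ be the expression (6), with $r_h$ taken from the inner solution and $E_\infty,Q_\infty$ from the outer one.

Let $\mathcal C=\{s\ge0,\ p\ge0\}$. For $Y\in\mathcal C$, the glued functions $(\chi,\sqrt s,\sqrt p,Q)$ form a configuration. The glued $E$ is continuous and solves its constraint, so this configuration has free energy $G(Y)$. Hence $Y_0$ minimizes $G$ on $\mathcal C$.

*Step 2: the first law.* Along any family of solutions of the first order system, the quantity
$$
\omega=\sigma\,\delta E-2\Pi\,\delta\chi-\tfrac2q\phi\,\delta Q+P_s\,\delta s+P_p\,\delta p
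$$
is independent of $r$. Indeed, (1) gives $(\sigma\delta E)'=D\,\delta K-\sigma\,\delta U$. For $s,p>0$, equations (2) and (3) are the Euler–Lagrange equations of $DK-\sigma U$ at fixed $D$ and $\sigma$, which gives $\omega'=0$. This identity is polynomial in $s$ and $p$, so it holds for either sign.

At the horizon, $\omega=\sigma_hr_hN'(r_h)\,\delta r_h=\delta(\kappa r_h^2)$. At infinity, $\omega=\delta E_\infty-\frac{2\mu}q\delta Q_\infty$. Subtracting the two gives
$$
\nabla G=\big([\sigma],\ -2[\Pi],\ -\tfrac2q[\phi],\ [P_s],\ [P_p]\big).
$$
Use $[Y]$ and the inner value of $Y$ as coordinates on the data. The first five components of $\mathcal F$ are then $[Y]$ itself. Up to sign, the local degree of $\mathcal F$ is therefore that of its last five components at $[Y]=0$. These form the map $\mathcal R_1$, where
$$
\mathcal R_\gamma(Y)=Y-Y_+,\qquad Y_+=\operatorname{proj}_{\mathcal C}\big(Y-\gamma\nabla G(Y)\big).
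$$
The zeros of $\mathcal R_\gamma$, and hence its local degree, do not depend on $\gamma>0$.

*Step 3: the degree.* We use the forward–backward envelope from optimization theory [20]:
$$
H(Y)=\min_{X\in\mathcal C}\Big\{G(Y)+\nabla G(Y)\cdot(X-Y)+\frac{|X-Y|^2}{2\gamma}\Big\}.
$$
The minimum is attained only at $X=Y_+$. The function $H$ is $C^1$, with
$$
\nabla H=\gamma^{-1}(1-\gamma\nabla^2G)\,\mathcal R_\gamma .
$$
Take $\gamma\|\nabla^2G\|<1$ near $Y_0$. Then $\nabla H$ and $\mathcal R_\gamma$ have the same zeros and the same local degree. Taylor's theorem gives
$$
H(Y)\ge G(Y_+)\ge G(Y_0)=H(Y_0).
$$
So $Y_0$ is a local minimum and an isolated critical point of a $C^1$ function. At such a point the gradient has local degree one [21]. ∎

**Theorem 3 (swallow tail).** Let $b>0$, $\Delta>3/2$, $T>0$ and $\mu\ge0$. If the saturated solutions are finite in number and are all ground states, their number is odd. In particular, at a first order transition with exactly two ground states, there is a third saturated solution at the same $T$ and $\mu$ with strictly higher free energy.

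*Proof.* Choose a large $r_1$ outside the finitely many discrete sets of Lemma 4. Each solution contributes $\pm1$ to the degree, and by Theorem 2 the total is $\pm1$. ∎

**Theorem 4 (crossing rule).** Suppose that the normal phase is not saturated at temperature $T$. Let $\mathsf S$ and $\mathsf P$ have the lowest free energy among the s-wave and the p-wave solutions respectively, and suppose that $F(\mathsf S)=F(\mathsf P)$.

(a) If $\mathsf S$ or $\mathsf P$ is not saturated, then every ground state is an s+p solution, with free energy strictly below $F(\mathsf S)$.

(b) If no other s-wave or p-wave solution is saturated, then an s+p solution exists at this temperature. This applies in particular when the two branches are single valued at $T$.

*Proof.* By Theorem 1, a ground state exists and is not the normal phase.

In case (a), one of $\mathsf S,\mathsf P$ is not a ground state. The minimum then lies below every s-wave and p-wave solution, so every ground state is s+p.

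In case (b), suppose there is no s+p solution. Then the ground state is s-wave or p-wave, so both $\mathsf S$ and $\mathsf P$ are ground states. They are also the only saturated solutions, which contradicts Theorem 3. ∎

The degree also explains why s+p solutions bridge the two pure branches. Since it is nonzero, the Leray–Schauder continuation principle [19] gives a connected set of saturated solutions spanning any compact interval of positive temperatures. Suppose the normal phase is not saturated on this interval. Suppose also that all saturated solutions are s-wave at one end and p-wave at the other. The subsets $\{p=0\}$ and $\{s=0\}$ of the connected set are then closed, nonempty and disjoint. They cannot exhaust it, so it passes through s+p solutions.

## 5 Bounds on the phase diagrams

In the probe limit, coexistence ends at $\Delta=2$ [6]. The back-reacted examples of Ref. [7] include $\Delta=2.1$. We now determine, to within $0.18$, how far back-reaction can move this limit.

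**Theorem 5.** (a) If $\Delta\ge3$, every saturated solution has $\psi=0$. Thus there is no s+p solution at any $b$ and $T$, and every s-wave solution has a negative p-wave mode.

(b) For every $\Delta$ with $2\le\Delta<(3+\sqrt7)/2\approx2.82$, there is an s+p solution for some $b<1$ and $T>0$.

*Proof of (a).* We compare the two linear operators, as Ref. [4] did for two probe scalars. We may assume $\mu>0$.

Since $I_p\ge0$, the inner $P_p$ exists for all $r$. By (13) it is nonnegative, and it is positive at large $r$. Lemma 2 gives $\Pi=-pP_p\le0$, so $\chi'\le0$. The function $g=r^2P_p/f^2$ therefore satisfies
$$
g'-\frac{g^2}{r^2D}-\frac{r^2\phi^2}D=2g\Big(\frac1r-\chi'\Big)\ge\frac{2g}r .
$$
Completing the square as in (14) yields
$$
I_s[\eta]\ge\int\Big(\frac{2g}r+m^2r^2\sigma\Big)\eta^2 .
$$
Here $m^2\ge0$, while (3) gives $I_s[\psi]=0$. So $\psi$ vanishes at large $r$, and hence everywhere.

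*Proof of (b).* The stated range is $-2\le m^2<-\frac12$. Consider RN branes with $r_h=1$ and $Q^2=a\in[1,3)$. With $z=1/r$,
$$
N=r^2h_a,\qquad h_a=1-(1+a)z^3+az^4,\qquad\phi=\mu(1-z),\qquad b^2=2a/\mu^2,
$$
$$
I_p[u]=\int_0^1\Big(h_au_z^2-\frac{\mu^2(1-z)^2}{h_a}u^2\Big)dz .
$$
Let $\mu(a)$ be the largest $\mu$ for which $I_p\ge0$. It is continuous in $a$, because $h_a/h_{a'}\to1$ uniformly as $a'\to a$. By Lemma 3, $[P_p]=0$ at $\mu=\mu(a)$.

*Step 1: $\mu(a)^2\ge6$.* We have $h_a\ge h_3=(1-z)^2(1+2z+3z^2)$, so it suffices to prove $I_p\ge0$ at $a=3$, $\mu^2=6$. For $g=(1-z)(2+z)/(2z)$, completing the square gives
$$
I_p[u]=\int_0^1\Big[h_3\Big(u_z-\frac{gu}{h_3}\Big)^2+\frac{4-11z+4z^2+6z^3}{4z(1+2z+3z^2)}\,u^2\Big]dz .
$$
The cubic is clearly positive for $z\le\frac13$. It also equals
$$
\big(z-\tfrac35\big)^2\big(6z+\tfrac{56}5\big)+\tfrac7{25}z-\tfrac4{125},
$$
which is positive for $z\ge\frac13$. This proves the claim, and shows that $b<1$ along the curve $\mu=\mu(a)$.

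*Step 2: the scalar changes stability along this curve.* At $a=1$, integration by parts gives
$$
I_s[zu]=I_p[u]+\int_0^1\Big(\frac{m^2+2}{z^2}+2z(1-z)\Big)u^2dz .
$$
Thus $I_s$ is strictly positive there, and $[P_s]>0$.

At $a=3$ and $\mu^2=6$, the leading form of $I_s$ at small $x=r-1$ is
$$
\int\big(6x^2\eta'^2+(m^2-1)\eta^2\big)dx .
$$
The constant in $\int x^2\eta'^2\ge\frac14\int\eta^2$ is sharp and scale invariant. Since $m^2-1<-\frac32$, some $\eta$ supported in a compact interval of small $x>0$ has $I_s[\eta]<0$. By continuity and Step 1, this remains true at $\mu=\mu(a)$ for $a$ near 3.

Let $a_1$ be the infimum of the values of $a$ at which $I_s$ has a negative direction. Then $I_s\ge0$ on $[1,a_1]$. By Lemma 3, $[P_s]$ is defined and continuous on a slightly larger interval. We can therefore choose $a_2\in(a_1,3)$ such that $[P_s]$ is continuous on $[1,a_2]$ and negative at $a_2$.

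*Step 3: nonlinear solutions.* Prescribe $r_h=1$, $Q_h=\sqrt a$ and $s_h=p_h=\epsilon$, and let the temperature float. We solve the nine matching conditions other than $[P_s]=0$. The nine unknowns are the five outer data together with $\chi_h,\sigma_h,\mu,q$.

At $\epsilon=0$ the Jacobian is triangular. The conditions on $s,p,Q,\Pi,E$ determine the outer data. Those on $\chi,\sigma,\phi$ determine $\chi_h,\sigma_h$ and give $\mu=q\sqrt a$. The last condition, $[P_p]=0$, determines $q$. Indeed, differentiating (13) shows that $\partial_qP_p(r_1)$ is positive for the inner solution and negative for the outer one.

The implicit function theorem thus applies uniformly for $a\in[1,a_2]$. For small $\epsilon>0$, the remaining jump $[P_s]$ is continuous in $a$ and has opposite signs at the two ends. A zero of it is an s+p solution. ∎

## 6 The model with a complex vector field

Ref. [7] also proposed a second setup, in which a complex scalar and a complex vector of mass $m_p$ [22] couple to a Maxwell field. Let $\zeta=q_s/q_p>0$ be the ratio of their charges. After the corresponding rescaling, the equations change as follows:

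- $W=\zeta^2r^2\psi^2+f^2w^2$, and $\phi^2$ becomes $\zeta^2\phi^2$ in the scalar equation.
- The term $m_p^2f^2w^2$ is added to $E'$ and subtracted from $U$.
- $\phi^2/D$ becomes $\phi^2/D-m_p^2\sigma$ in the equations for $w$ and $\Pi$.

In the pure vector model, Cai, Li and Li [22] found zeroth order transitions below a critical mass, and their numerical extrapolation suggested $m_p^2=0$ for its value. The free energy singles out exactly this value.

**Theorem 6.** For any $\zeta>0$ and $\Delta>3/2$, the functional $F$ is bounded below if and only if $m_p^2\ge0$. In that case Theorems 1–4 hold, and there is no zeroth order transition.

*Proof.* Let $m_p^2\ge0$. The new term is finite by Hardy's inequality. It increases the integrand of (5) and decreases $U$. So (8), Lemma 1, the tail estimate in Theorem 1 and the argument at $\mu=0$ remain valid.

Lemma 2 holds after adding $-m_p^2\sigma r(f^2w^2)'$ to $Z$. The two displayed derivatives in its proof then acquire the terms $+2m_p^2\sigma f^2w^2$ and $-2m_p^2\sigma f^2w^2$, which cancel.

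At infinity, $y_p\to\alpha=\frac12\big(1+\sqrt{1+4m_p^2}\big)\ge1$. The outer unknowns become $r^{2\alpha}p$ and $r(y_p-\alpha)$, the latter with $\Lambda=2\alpha$. The matter equations are still the Euler–Lagrange equations of $DK-\sigma U$. All other steps are unchanged.

Now let $m_p^2<0$. Take $r_h<1$, $\psi=Q=0$, and
$$
(f,w)=(1/r,\ 1)\quad\text{for } r_h\le r\le1,\qquad (f,w)=(1,\ 1/r)\quad\text{for } r\ge1 .
$$
Here $U>0$, so $N>0$ outside the horizon. For $r<1$ we have $K=1$ and $\sigma=\sigma(1)\,r$, with $\sigma(1)$ independent of $r_h$. Therefore
$$
F=m_p^2\,\sigma(1)\ln(1/r_h)+O(1)\to-\infty\qquad(r_h\to0).\qquad∎
$$

For $m_p^2<0$, the zeroth order transitions of Ref. [22] thus connect solutions of which none is a global minimum.

## 7 Conclusions and discussions

We have shown that the back-reacted s+p model has a nodeless ground state at every positive temperature, and that its saturated solutions have total degree $\pm1$. The third branch of the swallow tail, which Ref. [7] assumed, follows for all $b>0$ and $\Delta>3/2$. The crossing rule follows under the hypotheses of Theorem 4. We also found that the supremum of the scalar dimensions allowing s+p solutions lies between $(3+\sqrt7)/2$ and $3$, and that $m_p^2=0$ is the exact threshold for a bounded free energy in the complex vector model.

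The hypothesis in Theorem 4(b) has not been removed. When a pure phase is multivalued, or the normal phase is still stable, the degree argument allows one of these solutions to be the third branch. We have not proved that the pure branches are single valued in any range of $b$. Nor have we shown that the solutions of Theorem 5(b) are ground states.

All the results concern the static homogeneous ansatz of Ref. [7], and saturation does not imply dynamical stability. It would be interesting to close the gap in Theorem 5 and to extend the count to $T=0$, where the bounds of Lemma 1(b) degenerate.
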